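\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The entropic central limit theorem\\ for arbitrary stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for normalized sums of independent and identically distributed random vectors to converge in relative entropy to a stable law. The dimension, the order $0<\lambda<2$ and the spectral measure are arbitrary, and the whole domain of attraction is covered. For Gaussian limits, and for non-extremal stable limits on the line, it was known that convergence holds as soon as the relative entropy of one sum is finite. We prove this criterion, and its analogue for the relative Fisher information, in the extremal case left open by Bobkov, Chistyakov and G\"otze and for wide classes of multivariate laws. We also show that the entropy criterion is false in dimension two, and we find the exact exponent of flatness of the spectral measure at which it breaks down. The main tools are two pointwise bounds on the score which hold for every stable density.
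\end{abstract}

\noindent{\bf Keywords.} Central limit theorem; Stable laws; Relative entropy; Fisher information; Gradient estimates; Lindeberg condition.

\section{Introduction}

Let $X_1,X_2,\dots$ be independent copies of a random vector $X$ in $\R^d$. Suppose that the normalized sums
\begin{equation}\label{Tn}
T_n=\frac{S_n}{b_n}-a_n,\qquad S_n=X_1+\dots+X_n,
\end{equation}
with $b_n>0$, converge weakly to a non-Gaussian vector $Z$ which does not lie in a hyperplane. Then $Z$ is stable of some order $0<\lambda<2$ and has a smooth density $\omega$. After a translation, $Ee^{i\xi\cdot Z}=e^{\eta(\xi)}$, where \cite{Sato}
\begin{equation}\label{eta}
\eta(\xi)=\int\big(e^{i\xi\cdot y}-1-i\chi(y)\,\xi\cdot y\big)\,\nu(dy),\qquad
\nu(dy)=\frac{dr}{r^{1+\lambda}}\,\sigma(ds),\quad y=rs .
\end{equation}
Here $\chi=0$ if $\lambda<1$, $\chi=\one_{\{|y|\le1\}}$ if $\lambda=1$, and $\chi=1$ if $\lambda>1$. The \emph{spectral measure} $\sigma$ is a finite measure on the unit sphere whose support spans $\R^d$. We denote by $\Gamma$ the closed convex cone generated by this support, and call $Z$ \emph{extremal} if $\Gamma\ne\R^d$. On the line these are the totally skewed laws.

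For $\lambda<1$ no centering is needed in \eqref{Tn}, and \emph{if $\lambda<1$ and $Z$ is extremal we always take $a_n=0$}. In that case $Z$ lives in $\Gamma$, so an arbitrarily small translation can destroy absolute continuity with respect to its law.

The basic question of the information-theoretic approach to limit theorems is whether the densities $f_n$ of $T_n$ converge in relative entropy and in relative Fisher information,
\[
H(T_n|\,Z)=\int f_n\log\frac{f_n}{\omega}\,dx,\qquad
I(T_n|\,Z)=\int\Big|\frac{\nabla f_n}{f_n}-\frac{\nabla\omega}{\omega}\Big|^2f_n\,dx .
\]
For a Gaussian limit the question goes back to Linnik \cite{Lin}. It was answered by Barron \cite{Bar} with the \emph{finiteness criterion}
\begin{equation}\label{crit}
H(T_n|\,Z)\to0\quad\Longleftrightarrow\quad H(T_n|\,Z)<\infty\ \text{ for some }n .
\end{equation}
Johnson and Barron \cite{JB} obtained the same criterion for the Fisher information. The problem for stable limits is raised in \cite[Chapter 5]{Joh}.

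Bobkov, Chistyakov and G\"otze \cite{BCG1,BCG2} proved both criteria for non-extremal stable laws on the line, and left the extremal case open. For symmetric laws on the line with $\lambda>1$, Toscani \cite{To1,To2} introduced a fractional Fisher information and connected it with the entropy through a fractional Fokker--Planck equation. This gave explicit rates on part of the domain of normal attraction.

The convergence results in \cite{BCG1,BCG2,To2} use that $\omega(x)$ is of order $|x|^{-1-\lambda}$ at both ends of the line, so that $\log\omega$ is a harmless weight. For extremal laws, which include the one-sided L\'evy law and the Landau law, this weight has a power singularity, grows like a power, or grows exponentially. In higher dimension the behaviour of $\omega$ depends on the fine structure of $\sigma$ (see \cite{Wat} and its references), and to our knowledge no general description of it is available.

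In this paper we solve the problem of convergence in relative entropy for all stable laws. Fix any point $x_0$ with $\omega(x_0)>0$. In Theorem \ref{main} we prove that $H(T_n|\,Z)\to0$ \emph{if and only if} $H(T_n|\,Z)$ is finite for some $n$ and
\begin{equation}\label{Lind}
\lim_{R\to\infty}\limsup_{n\to\infty}\ n\,E\Big[\log\frac1{\omega(x_0+X/b_n)};\ |X|>Rb_n\Big]=0 .
\end{equation}

We then ask when this condition of Lindeberg type can be dropped. For $\kappa>0$, we call $\sigma$ \emph{$\kappa$-thick} if there is an integer $A$ such that every $x\in\Gamma$ can be written as $\sum_{i=1}^Ar_is_i$, with $0\le r_i\le A|x|$ and with unit vectors $s_i$ satisfying
\begin{equation}\label{thick}
\sigma\{s:|s-s_i|\le\e\}\ge\exp(-A\e^{-\kappa}),\qquad0<\e\le1 .
\end{equation}
We call $\sigma$ \emph{thick} if it is $\kappa$-thick for every $\kappa>0$. All stable laws on the line, all non-extremal laws in $\R^d$ and all laws with finitely supported $\sigma$ have thick spectral measures (see the Appendix). Set
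\begin{equation}\label{kl}
\kappa_\lambda=\lambda\quad\text{if }\lambda\le1,\qquad\kappa_\lambda=\frac\lambda{2-\lambda}\quad\text{if }\lambda\ge1 .
\end{equation}
Theorems \ref{barron} and \ref{counter} show that \emph{criterion \eqref{crit} holds for all laws of order $\lambda$ with $\kappa$-thick spectral measure if and only if $\kappa<\kappa_\lambda$}. Above the threshold we construct $X$ in the domain of normal attraction of a planar stable law for which $f_n\to\omega$ in $L^1$ and in every Sobolev space $H^k$, while for large $n$
\begin{equation}\label{growth}
\frac{c\,n}{\log^2n}\le H(T_n|\,Z)\le Cn .
\end{equation}
Finally, Theorem \ref{fisher} gives the finiteness criterion for $I(T_n|\,Z)$ whenever $\sigma$ is thick. In particular, both theorems of \cite{BCG1,BCG2} hold for every stable law on the line.

The proofs do not rest on asymptotic expansions of $\omega$. We show instead that the function $V=\log(e\|\omega\|_\infty/\omega)$ always satisfies
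\begin{equation}\label{intro-V}
|\nabla V|\le CV^{1/\lambda},\qquad V(x+y)\le CV(x)V(y),
\end{equation}
together with a bound on its radial derivative which comes from the fractional Fokker--Planck equation. The first inequality is a stable counterpart of Hamilton's gradient estimate for the heat equation \cite{Ham}. The second links our problem to a theorem of Kruglov \cite{Kru} on the convergence of submultiplicative moments. That theorem concerns finite weights, so laws supported by a proper cone need a different argument.

The score bounds are proved in Section \ref{s-score}, and their consequences for $V$ in Section \ref{s-V}. Section \ref{s-ent} treats the relative entropy, Section \ref{s-ex} the counterexamples, and Section \ref{s-fish} the Fisher information. The Appendix collects the classical facts that we use about domains of attraction, and examples of thick measures.

\section{Stable densities and their scores}\label{s-score}

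We write $C,c$ for positive constants which may change from line to line, and $B(x,r)$ for a closed ball. For $\lambda>1$ we put $\lambda'=\lambda/(\lambda-1)$.

Since the support of $\sigma$ spans $\R^d$, we have $\operatorname{Re}\eta(\xi)\le-c|\xi|^\lambda$. Hence $\omega$ and all its derivatives are bounded and vanish at infinity. As $Z$ has moments of order less than $\lambda$, H\"older's inequality shows that $\omega^q$ is integrable for some $q<1$. Put
\[
V=\log\frac{e\|\omega\|_\infty}{\omega},\qquad\Omega=\{\omega>0\}.
\]
Then $V:\R^d\to[1,\infty]$ is continuous, its sublevel sets are compact, and $EV(Z)^p<\infty$ for all $p$. The score of $Z$ is $-\nabla V$.

Let $\bar m=\int s\,\sigma(ds)$, and set $m=\bar m$ if $\lambda=1$ and $m=0$ otherwise. A change of variables in \eqref{eta} gives $\eta(t\xi)=t^\lambda\eta(\xi)-it\log t\;m\cdot\xi$. Therefore the $k$-fold convolution $\omega_k=\omega^{*k}$ satisfies
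\begin{equation}\label{scal}
\omega(x)=k^{d/\lambda}\omega_k(z),\qquad z=k^{1/\lambda}(x+m\log k).
\end{equation}
Differentiation at $t=1$ gives $\xi\cdot\nabla\eta=\lambda\eta-im\cdot\xi$. In physical variables this is the stationary fractional Fokker--Planck equation
\begin{equation}\label{FP}
\lambda k\,\mL\omega_k+\operatorname{div}\big((z+km)\,\omega_k\big)=0,
\end{equation}
where
\[
\mL g(z)=\int\big(g(z-y)-g(z)+\chi(y)\,y\cdot\nabla g(z)\big)\,\nu(dy).
\]

For $r>0$ let $\nu_r$ be the restriction of $\nu$ to $\{|y|>r\}$. We write $Z=Z^r+J^r$ with independent terms, where $J^r$ is compound Poisson with L\'evy measure $\nu_r$. The vector $Z^r$ has a continuous density, moments of all orders, and mean
\begin{equation}\label{hr}
h_r=\frac{r^{1-\lambda}}{1-\lambda}\,\bar m\quad(\lambda\ne1),\qquad h_r=\bar m\log r\quad(\lambda=1).
\end{equation}
If $\rho=k^{-1/\lambda}$, then $Z^\rho/\rho$ is a translate of a sum of $k$ independent copies of $Z^1$. Its density is therefore positive on a ball of radius $ck$. Thus we can fix $\rho\le1$ and $x_*\in\R^d$ such that the density of $Z^\rho$ is positive on $B(x_*,2\rho)$. Keeping only the events on which $J^\rho$ has no jump or one jump, we obtain
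\begin{equation}\label{onejump}
\omega(x)\ge c\,\one_{B(x_*,2\rho)}(x)+c\,\nu_\rho\big(B(x-x_*,2\rho)\big).
\end{equation}

\begin{thm}\label{grad}
Every stable density satisfies, on $\Omega$,
\begin{equation}\label{gr}
|\nabla V|\le CV^{1/\lambda},\qquad|(x+m\log V)\cdot\nabla V|\le CV .
\end{equation}
\end{thm}

\begin{proof}
We use a binomial decomposition of convolution powers. The device is classical in local limit theorems, and appears in \cite{BCG1}. Here the number of factors will depend on the point $x$.

Choose a smooth function $\varphi$ supported in $B(x_*,\rho)$, with $0\le\varphi\le\omega$ and mass $q\in(0,1)$. Put $\psi=\omega-\varphi$, and let $\mA$ be either a partial derivative or $\mL$. Separating $|y|\le\rho$ from $|y|>\rho$ in the definition of $\mL$, we see from \eqref{onejump} that
\[
|\mA\varphi(x)|\le C\one_{B(x_*,2\rho)}(x)+C\nu_\rho\big(B(x-x_*,\rho)\big)\le C\omega(x).
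\]
Moreover $\mA\psi$ is bounded, and $\mA$ commutes with convolutions.

Write $\omega_k=\sum_j\binom kjg_j$, where $g_j=\varphi^{*j}*\psi^{*(k-j)}$. If $j\ge qk/2$, we let $\mA$ act on one factor $\varphi$. Since $\omega=\varphi+\psi$, this gives
\[
|\mA g_j|\le C(g_j+g_{j-1}).
\]
In this range $\binom kj\le\frac2q\binom k{j-1}$, so these terms contribute at most $C\omega_k$.

If $j<qk/2$, we let $\mA$ act on one factor $\psi$ and get $|\mA g_j|\le Cq^j(1-q)^{k-j}$. By Chernoff's bound for the binomial law, these terms contribute at most $Ce^{-ck}$. Hence
\[
|\mA\omega_k|\le C(\omega_k+e^{-ck})\qquad\text{for all }k\ge1 .
\]
Equation \eqref{FP} now gives $|z\cdot\nabla\omega_k|\le Ck(\omega_k+e^{-ck})$. After the scaling \eqref{scal}, the two bounds become
\[
k^{-1/\lambda}|\nabla\omega(x)|+k^{-1}|(x+m\log k)\cdot\nabla\omega(x)|\le C\big(\omega(x)+k^{d/\lambda}e^{-ck}\big).
\]
Take $k=\lceil KV(x)\rceil$, with a constant $K$ so large that $k^{d/\lambda}e^{-ck}\le\omega(x)$. This proves the first inequality in \eqref{gr}, and the second with $\log k$ in place of $\log V$. If $m\ne0$, then $\lambda=1$, and the first inequality controls the difference.
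\end{proof}

\section{Inequalities for the logarithm of the density}\label{s-V}

By Theorem \ref{grad}, there is $c_0\in(0,1]$ such that for $x\in\Omega$
\begin{equation}\label{local}
V\le V(x)+1\quad\text{on }B\big(x,c_0V(x)^{-1/\lambda}\big).
\end{equation}
In particular,
\begin{equation}\label{ball}
P(|Z-x|\le1)\ge e^{-CV(x)}.
\end{equation}
Another consequence is that stability can be turned into a pointwise inequality.

\begin{lem}\label{sum}
For all $k\ge1$ and $x_1,\dots,x_k\in\Omega$,
\[
V\Big(k^{-1/\lambda}\sum_{j=1}^kx_j-m\log k\Big)\le C\sum_{j=1}^kV(x_j),
\]
where $C$ does not depend on $k$.
\end{lem}

\begin{proof}
Order the points so that the radii $r_j=c_0V(x_j)^{-1/\lambda}$ decrease. With $w_1=w_{k+1}=0$,
\[
\omega_k\Big(\sum_jx_j\Big)=\int\prod_{j=1}^k\omega(x_j+w_j-w_{j+1})\,dw_2\cdots dw_k .
\]
Restrict the integral to $|w_j|\le r_j/2$, where $|w_j-w_{j+1}|\le r_j$. By \eqref{local}, it is at least $\exp(-C\sum_jV(x_j))$. Now apply \eqref{scal}.
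\end{proof}

The description of $\Omega$ in the next theorem is known (see \cite{ARRS}), but it follows at once from our estimates.

\begin{thm}\label{struct}
If $\lambda\ge1$, then $\Omega=\R^d$. Moreover, $V^{1/\lambda'}$ is Lipschitz when $\lambda>1$, and $\log V$ is Lipschitz when $\lambda=1$. If $\lambda<1$, then $\Omega$ is the interior of $\Gamma$. If $\lambda\ne1$, then for $t>0$ and $k\ge1$
\begin{equation}\label{dil}
V(tx)\le\max\{t,1/t\}^C\,V(x),\qquad V\Big(\sum_{j=1}^kx_j\Big)\le Ck^C\sum_{j=1}^kV(x_j).
\end{equation}
For every $\lambda$,
\begin{equation}\label{subm}
V(x+y)\le CV(x)V(y).
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda\ge1$. Integrating the first bound in \eqref{gr} along segments which start in $\Omega$, we see that $V$ stays finite and has the stated Lipschitz property.

Let $\lambda\ne1$. Integrating the second bound along rays gives the first inequality in \eqref{dil}. Lemma \ref{sum} then gives the second, and \eqref{subm} follows because $V\ge1$. In particular, $\Omega$ is an open convex cone. By \eqref{onejump}, it contains $x_*+rs$ for $s\in\operatorname{supp}\sigma$ and $r>\rho$. So its closure contains $\Gamma$. If $\lambda<1$, then $Z$ is the sum of its jumps and lies in $\Gamma$, which identifies $\Omega$.

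It remains to prove \eqref{subm} for $\lambda=1$. In this case bounded translations change $V$ by bounded factors. Lemma \ref{sum} with equal points therefore gives
\begin{equation}\label{drift}
V(w-m\log t)\le CtV(w),\qquad t\ge1 .
\end{equation}
Let $u=V(x)\ge v=V(y)$, and put $z=\frac12\big(x+y-m\log(u/v)\big)$. By \eqref{drift} and Lemma \ref{sum} with $k=2$, we have $V(z)\le Cu$. For $1\le t\le2$ define
\[
z_t=t(z+m\log u)-m\log u,\qquad G(t)=\log\frac{V(z_t)}u .
\]
At the point $z_t$ we have
\[
tG'(t)\,V=(z_t+m\log V)\cdot\nabla V-G(t)\,m\cdot\nabla V .
\]
Hence $|G'|\le C(1+|G|)$ by \eqref{gr}. Since $G(1)\le C$, Gronwall's lemma for the positive part of $G$ yields $V(z_2)\le Cu$. Finally $x+y=z_2-m\log v$, so \eqref{drift} gives $V(x+y)\le Cuv$.
\end{proof}

Let $\Theta$ be the set of unit vectors $\theta$ such that $\theta\cdot y\ge0$ on $\Gamma$. Then
\begin{equation}\label{theta}
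\theta\cdot\bar m=\int|\theta\cdot s|\,\sigma(ds)\ge c,\qquad\theta\in\Theta .
\end{equation}
Thus $\bar m$ is interior to $\Gamma$, and the point $h_1$ of \eqref{hr} belongs to $\Omega$ for every $\lambda$.

We next bound $V$ from below outside $\Gamma$. Let $Z'$ be defined by \eqref{eta} with a spectral measure $\sigma'\le\sigma$, and let $\theta$ be a unit vector with $\theta\cdot s\ge0$ for $\sigma'$-almost all $s$. The L\'evy--Khinchin formula extends to $\xi=it\theta$. For $t\ge1$ it shows that $\log Ee^{-t\theta\cdot Z'}$ is at most $Ct^\lambda$ if $\lambda>1$, and at most $Ct(1+\log t)$ if $\lambda\le1$. Markov's inequality gives, for $u\ge C$,
\begin{equation}\label{tail}
P(\theta\cdot Z'\le-u)\le e^{-c\Phi(u)},\qquad
\Phi(u)=\begin{cases}u^{\lambda'},&\lambda>1,\\ e^{cu},&\lambda\le1 .\end{cases}
\end{equation}
The constants do not depend on $\sigma'$ or $\theta$. Put $\delta(x)=\operatorname{dist}(x,\Gamma)$. For $x\notin\Gamma$ there is $\theta\in\Theta$ with $\theta\cdot x=-\delta(x)$. Hence \eqref{ball} and \eqref{tail} imply
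\begin{equation}\label{lower}
V(x)\ge c\,\Phi(\delta(x)).
\end{equation}

Upper bounds inside $\Gamma$ are provided by thickness. Given $\kappa>0$, define $\gamma$ by
\begin{equation}\label{gamma}
\frac1\gamma=\frac1\kappa+\Big(1-\frac1\lambda\Big)_+ .
\end{equation}
Then $\gamma$ increases with $\kappa$, and $\gamma=\lambda$ exactly when $\kappa=\kappa_\lambda$.

\begin{lem}\label{upper}
If $\sigma$ is $\kappa$-thick and $x_0\in\Omega$, then $V(x_0+y)\le C(1+|y|)^\gamma$ for all $y\in\Gamma$.
\end{lem}

\begin{proof}
Let the unit vector $s$ satisfy \eqref{thick}. We claim that $V(x_*+rs)\le C(1+r)^\gamma$ for $r\ge0$.

Suppose $\lambda\le1$, so that $\gamma=\kappa$. For $r\le\rho$ the claim follows from the first term in \eqref{onejump}. For $r>\rho$ it follows from the second, because
\[
\nu_\rho\big(B(rs,2\rho)\big)\ge cr^{-1-\lambda}\sigma\big(B(s,\rho/r)\big).
\]
Suppose $\lambda>1$. We may assume $r\ge1$. For $\e\le1$,
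\[
\nu_\rho\big(B(rs,1+r\e)\big)\ge cr^{-1-\lambda}\exp(-A\e^{-\kappa}).
\]
Cover this ball by $Cr^d$ balls of radius $2\rho$ centered in it. By \eqref{onejump}, one of the centers $w$ satisfies $V(x_*+w)\le C(\e^{-\kappa}+\log r)$. Since $V^{1/\lambda'}$ is Lipschitz,
\[
V(x_*+rs)\le C\big(\e^{-\kappa}+\log r+(r\e)^{\lambda'}\big).
\]
The choice $\e=r^{-\gamma/\kappa}$ proves the claim.

Now write $y=\sum_{i\le A}r_is_i$, and apply Lemma \ref{sum} to the points $x_*+A^{1/\lambda}r_is_i$. This proves the lemma for the base point $x_1=A^{1-1/\lambda}x_*-m\log A$. If $\lambda\ge1$, inequality \eqref{subm} allows any other base point. If $\lambda<1$, choose $t>0$ with $x_0-tx_1\in\Omega$. Then $V(x_0+y)\le CV(x_1+y/t)$ by \eqref{dil}.
\end{proof}

\section{Convergence in relative entropy}\label{s-ent}

From now on the constants may depend also on the law of $X$ and on the sequences $a_n,b_n$. Since $T_n$ has a finite moment of positive order, its Shannon entropy $H(T_n)=-\int f_n\log f_n$ is defined in $[-\infty,\infty)$. We set it equal to $-\infty$ if there is no density. Then
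\begin{equation}\label{split}
H(T_n|\,Z)=\big[EV(T_n)-EV(Z)\big]+\big[H(Z)-H(T_n)\big].
\end{equation}
The Fisher information is $I(T_n)=4\int|\nabla\sqrt{f_n}|^2$ if $\sqrt{f_n}\in H^1(\R^d)$, and is infinite otherwise. We first dispose of the second bracket in \eqref{split}.

\begin{lem}\label{abs}
If $H(T_{n_0})>-\infty$ for some $n_0$, then $H(T_n)\to H(Z)$. If $I(T_{n_0})<\infty$ for some $n_0$, then $\sqrt{f_n}\to\sqrt\omega$ in $H^1(\R^d)$.
\end{lem}

\begin{proof}
Recall that $-H$ and $I$ are convex functionals of the density, and do not increase under convolution. In particular, the hypotheses persist for all $n\ge n_0$. By Theorem \ref{grad}, $I(Z)<\infty$.

For small $\e>0$ let $g=(\sqrt\omega-\e)_+^2$. Denote its mass by $1-q$, and put $\bar g=g/(1-q)$. Then $(1-q)I(\bar g)\le I(Z)$. As $\e\to0$, dominated convergence gives $q\to0$ and $H(\bar g)\to H(Z)$. Since $g\le(\omega-\e^2)_+$, Lemma \ref{llt} of the Appendix shows that $g\le f_n$ for large $n$.

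Fix $\tau\in(0,1)$ and let $l=\lfloor\tau n\rfloor$. Up to a translation, $T_n$ is the sum of independent copies of $\alpha_nT_{n-l}$ and $\beta_nT_l$, where
\[
\alpha_n=b_{n-l}/b_n\to(1-\tau)^{1/\lambda},\qquad\beta_n=b_l/b_n\to\tau^{1/\lambda}.
\]
Split $f_{n-l}=g+(f_{n-l}-g)$. In the first component we discard the summand $\beta_nT_l$, and in the second we keep only this summand. For large $n$ we obtain
\begin{align*}
H(T_n)&\ge(1-q)\big(H(\bar g)+d\log\alpha_n\big)+q\big(H(T_l)+d\log\beta_n\big),\\
I(T_n)&\le\alpha_n^{-2}I(Z)+q\beta_n^{-2}I(T_l).
\end{align*}
If $q<\tau^{2/\lambda}$, induction on $n$ shows that $H(T_n)$ is bounded below, or that $I(T_n)$ is bounded above, under the respective hypothesis. Letting first $n\to\infty$, then $\e\to0$, and then $\tau\to0$, we get
\[
\liminf H(T_n)\ge H(Z),\qquad\limsup I(T_n)\le I(Z).
\]
By Lemma \ref{llt}, $\sqrt{f_n}\to\sqrt\omega$ in $L^2$. Together with the second inequality, this gives convergence in $H^1$.

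Finally, let $g_0$ be the density proportional to $\exp(-|x|^{\lambda/4})$. Then $H(T_n)=-H(f_n|\,g_0)-E\log g_0(T_n)$. The relative entropy is weakly lower semicontinuous, and the last term converges by \eqref{mom}. Hence $\limsup H(T_n)\le H(Z)$.
\end{proof}

We turn to the first bracket in \eqref{split}. For use in Section \ref{s-fish}, we treat all the powers $W=V^p$ with $p\ge1$. Fix $x_0\in\Omega$, and consider the condition
\begin{equation}\label{Lp}
\lim_{R\to\infty}\limsup_{n\to\infty}\Lambda_n(R)=0,\qquad
\Lambda_n(R)=nE\big[W(x_0+X/b_n);\,|X|>Rb_n\big].
\end{equation}
Observe that if $\lambda<1$ and $EW(T_{n_0})<\infty$ for some $n_0$, then
\begin{equation}\label{cone}
X\in\Gamma\quad\text{almost surely}.
\end{equation}
Indeed, if $\Gamma\ne\R^d$, then $S_{n_0}\in\Gamma$ almost surely, and the support of $S_{n_0}$ contains $n_0$ times the support of $X$.

\begin{thm}\label{moments}
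Suppose that $EW(T_{n_0})<\infty$ for some $n_0$. Then $EW(T_n)\to EW(Z)$ if and only if \eqref{Lp} holds.
\end{thm}

\begin{proof}
Put $T_n'=T_n-X_n/b_n$. This vector is independent of $X_n$ and converges weakly to $Z$.

\emph{Necessity.} Choose a ball $B\subset\Omega$ centered at $x_0/2$. If $x\in B$, then $x_0-x\in B$. So \eqref{subm} gives $W(x_0+y)\le CW(x+y)$ for $x\in B$ and all $y$. By \eqref{kar}, for large $R$ and then large $n$,
\[
P\Big(T_n'\in B,\ \max_{j<n}|X_j|\le Rb_n\Big)\ge\tfrac12P(Z\in B).
\]
Consider the $n$ disjoint events on which $X_i$ is the only summand of norm greater than $Rb_n$, and $T_n-X_i/b_n\in B$. Summing over them, we find
\[
\Lambda_n(R)\le CE\big[W(T_n);\,|T_n|\ge R-C\big].
\]
Suppose $EW(T_n)\to EW(Z)$. By Fatou's lemma on $\{|x|<R-C\}$, the upper limit of the last expectation is at most $E[W(Z);|Z|\ge R-C]$. This proves \eqref{Lp}.

For sufficiency, note that $\min\{W,K\}$ is bounded and continuous. So it is enough to prove
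\begin{equation}\label{UI}
\lim_{K\to\infty}\limsup_{n\to\infty}E\big(W(T_n)-K\big)_+=0 .
\end{equation}

\emph{Sufficiency when $\Omega=\R^d$.} Given \eqref{subm}, this is essentially Kruglov's theorem \cite{Kru}; we include a short proof. By \eqref{subm}, we may take $x_0=0$, and $W(x)\le Ce^{C|x|}$. By \eqref{subm} and \eqref{Lp}, $EW(T_n)$ is finite for large $n$. Restricting to the event $|X_n|\le b_n$, we also get $EW(T_n')\le CEW(T_n)$. Hence
\[
E\Big[W(T_n);\,\max_i|X_i|>Rb_n\Big]\le C\Lambda_n(R)\,EW(T_n')\le C\Lambda_n(R)\,EW(T_n).
\]
On the complementary event, $T_n$ equals the truncated sum $T_n^R$ of the Appendix, and $\sup_nEW(T_n^R)^2<\infty$ by \eqref{mom}. Choosing $R$ large, we conclude first that $\limsup_nEW(T_n)<\infty$. Then, for every $R$ and large $n$,
\[
E\big(W(T_n)-K\big)_+\le C\Lambda_n(R)+C_R/K,
\]
which gives \eqref{UI}.

\emph{Sufficiency when $\Omega\ne\R^d$.} Here $\lambda<1$, $a_n=0$, and $W$ is infinite on $\partial\Gamma$. The idea is that the small summands add up to a vector well inside the cone, and a share of this vector can be attached to each large summand. The threshold between small and large will depend on the sample.

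We first check that \eqref{Lp} passes to any other base point $x_1\in\Omega$. Choose $\tau\in(0,1)$ with $x_1-\tau^{1/\lambda}x_0\in\Omega$, and put $l=\lfloor\tau n\rfloor$ and $\beta_n=b_l/b_n$. Then
\[
x_1+X/b_n=(x_1-\beta_nx_0)+\beta_n(x_0+X/b_l).
\]
By \eqref{dil}, $W(x_1+X/b_n)\le CW(x_0+X/b_l)$ for large $n$, as required.

Fix $r>0$ with $B(h_1,2r)\subset\Omega$, and $D$ with $nP(|X|>b_n)\le D$ for all $n$. By the preceding step we may assume $4D|x_0|\le r$. For an integer $k\ge1$, put $l=\lceil n/k\rceil$ and define
\[
U_k=\frac ln\sum_{i=1}^n\frac{X_i}{b_l}\one_{\{|X_i|\le b_l\}},\qquad N_k=\sum_{i=1}^n\one_{\{|X_i|>b_l\}},
\]
\[
G_k=\big\{|U_k-h_1|\le r,\ N_k\le2Dk\big\}.
\]
The function $W(x_0+\cdot)$ is bounded on bounded subsets of $\Gamma$. So \eqref{Lp}, \eqref{cone} and \eqref{trunc} provide $l_0$ such that $\Lambda_l(1)\le C$ and $|EU_k-h_1|\le r/2$ whenever $l\ge l_0$. We consider only $k\le k_n=\lfloor n/l_0\rfloor$. Then $l\ge l_0$ and $k/2\le n/l\le k$.

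The summands of $U_k$ have norm at most $2/k$, and by \eqref{trunc} their second moments add up to at most $C/k$. The variable $N_k$ is binomial with mean at most $Dk$. Changing $n_0$ of the $X_i$ changes $U_k$ by $O(1/k)$ and $N_k$ by $O(1)$. Bernstein's inequality therefore gives
\begin{equation}\label{bad}
P\big(G_k^c\,\big|\,X_i,\ i\in J\big)\le Ce^{-ck}\qquad\text{whenever }|J|\le n_0 .
\end{equation}

Now write
\[
\frac{S_n}{b_l}=\frac nl\Big(U_k-\frac lnN_kx_0\Big)+\sum_{i:\,|X_i|>b_l}\Big(x_0+\frac{X_i}{b_l}\Big).
\]
On $G_k$ the vector in the first parentheses lies in $B(h_1,2r)$, and the last sum has at most $2Dk$ terms. By \eqref{dil} and \eqref{potter},
\begin{equation}\label{good}
W(T_n)\le Ck^C\Big(1+\sum_{i=1}^nW(x_0+X_i/b_l)\one_{\{|X_i|>b_l\}}\Big)\quad\text{on }G_k .
\end{equation}
Condition on $X_i$ in the $i$-th term, and use \eqref{bad} and $\Lambda_l(1)\le C$. This gives
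\begin{equation}\label{middle}
E\big[W(T_n);\,G_k\cap G_{k-1}^c\big]\le Ck^Ce^{-ck},\qquad2\le k\le k_n .
\end{equation}

The event $G_{k_n}^c$ is controlled by the hypothesis on $T_{n_0}$. Let $S^{(j)}=X_j+\dots+X_{j+n_0-1}$, with indices taken modulo $n$. Then $n_0S_n=\sum_{j=1}^nS^{(j)}$, and \eqref{dil} gives $W(T_n)\le Cn^C\sum_jW(S^{(j)})$. As $EW(S_{n_0})<\infty$, inequality \eqref{bad} yields
\begin{equation}\label{bottom}
E\big[W(T_n);\,G_{k_n}^c\big]\le Cn^Ce^{-cn}.
\end{equation}

Fix $k$ and $R$. The event $G_k^c$ is covered by $G_{k_n}^c$ and the events $G_j\cap G_{j-1}^c$ with $k<j\le k_n$. On $G_k$, the terms of \eqref{good} with $|X_i|\le Rb_l$ add up to at most a constant depending on $k$ and $R$. So, if $K$ is large enough, \eqref{good}--\eqref{bottom} give
\[
\limsup_nE\big(W(T_n)-K\big)_+\le Ck^C\limsup_l\Lambda_l(R)+C\sum_{j>k}j^Ce^{-cj}.
\]
Choosing first $k$ and then $R$ large, we obtain \eqref{UI}.
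\end{proof}

By \eqref{split}, $H(T_{n_0}|\,Z)$ is finite exactly when $EV(T_{n_0})<\infty$ and $H(T_{n_0})>-\infty$. By \eqref{kar}, condition \eqref{Lp} with $p=1$ is equivalent to \eqref{Lind}. Lemma \ref{abs} and Theorem \ref{moments} thus prove our main result.

\begin{thm}\label{main}
Let the sums \eqref{Tn} converge weakly to a stable vector $Z$ in $\R^d$ of order $0<\lambda<2$, given by \eqref{eta}, with $a_n=0$ if $\lambda<1$ and $Z$ is extremal. Let $\omega(x_0)>0$. Then $H(T_n|\,Z)\to0$ if and only if $H(T_n|\,Z)<\infty$ for some $n$ and condition \eqref{Lind} holds.
\end{thm}

We now show that sufficient thickness makes the second condition automatic.

\begin{lem}\label{auto}
Let $\sigma$ be $\kappa$-thick, with $p\gamma<\lambda$. If $EW(T_{n_0})<\infty$ for some $n_0$, then \eqref{Lp} holds.
\end{lem}

\begin{proof}
By \eqref{kar}, a term $C|y|^{p\gamma}$ in a bound for $W(x_0+y)$ contributes $O(R^{p\gamma-\lambda})$ to $\limsup_n\Lambda_n(R)$. If $\lambda<1$, the result follows from \eqref{cone} and Lemma \ref{upper}.

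Let $\lambda\ge1$. Apply Lemma \ref{upper} to the projection of $y$ onto $\Gamma$, and then use the Lipschitz properties in Theorem \ref{struct}. For $|y|\ge1$ we get
\begin{equation}\label{up2}
W(x_0+y)\le\begin{cases}C|y|^{p\gamma}+C\delta(y)^{p\lambda'},&\lambda>1,\\ C|y|^{p\gamma}e^{C\delta(y)},&\lambda=1 .\end{cases}
\end{equation}
By Fubini's theorem, $EW(z+X/b_{n_0})<\infty$ for some $z$. The function $\delta$ is Lipschitz and positively homogeneous. So \eqref{lower} gives $E\delta(X)^{p\lambda'}<\infty$ if $\lambda>1$, and $Ee^{c\delta(X)}<\infty$ if $\lambda=1$.

For $\lambda>1$, the second term in \eqref{up2} contributes $O(nb_n^{-p\lambda'})$. This tends to zero because $p\lambda'>\lambda$. For $\lambda=1$, the exponential factor is bounded when $\delta(X)\le b_n$. By H\"older's inequality, the event $\delta(X)>b_n$ contributes $O(ne^{-cb_n})$, which also tends to zero.
\end{proof}

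Taking $p=1$ and applying Theorem \ref{main}, we obtain the finiteness criterion.

\begin{thm}\label{barron}
In the setting of Theorem \ref{main}, let $\sigma$ be $\kappa$-thick for some $\kappa<\kappa_\lambda$. Then $H(T_n|\,Z)\to0$ if and only if $H(T_n|\,Z)<\infty$ for some $n$.
\end{thm}

For extremal laws on the line, the criterion takes an explicit form.

\begin{cor}
In the setting of Theorem \ref{main}, let $d=1$ and $\Gamma=[0,\infty)$. Then $H(T_n|\,Z)\to0$ if and only if some $S_n$ has finite entropy and the following condition holds:
\begin{itemize}
\item for $\lambda>1$, the negative part of $X$ satisfies $EX_-^{\lambda'}<\infty$;
\item for $\lambda=1$, $Ee^{\e X_-}<\infty$ for some $\e>0$;
\item for $\lambda<1$, $X>0$ almost surely and $EX^{-\e}<\infty$ for some $\e>0$.
\end{itemize}
\end{cor}

\begin{proof}
It suffices to check that each condition follows from the finiteness of one $EV(T_n)$, and implies it for all large $n$. For $\lambda\ge1$, the first implication was shown in the proof of Lemma \ref{auto}, and the second follows from \eqref{up2} and \eqref{subm}.

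For $\lambda<1$, use \eqref{cone}, Lemma \ref{upper}, and the classical relation $V(x)\sim cx^{-\lambda/(1-\lambda)}$ as $x\downarrow0$ \cite[Section 2.5]{Zol}. They reduce the question to the finiteness of $ES_n^{-\lambda/(1-\lambda)}$ for $X\ge0$. This is settled by the inequalities $P(X\le x/n)^n\le P(S_n\le x)\le P(X\le x)^n$.
\end{proof}

\section{Failure of the finiteness criterion}\label{s-ex}

Let $d=2$, and consider the spectral measure
\begin{equation}\label{sk}
\sigma(d\phi)=\exp(-\phi^{-\kappa})\,d\phi,\qquad s=(\cos\phi,\sin\phi),\quad0<\phi<\pi/2 .
\end{equation}
The cone $\Gamma$ is the closed positive quadrant, and $\sigma$ is $\kappa$-thick (see the Appendix). Near the first axis $V$ is large because of the direction of $x$. The normalization of the sum does not change directions, and this is the source of the following examples.

\begin{thm}\label{counter}
Let $0<\lambda<2$, and let $Z$ have spectral measure \eqref{sk} with $\kappa\ge\kappa_\lambda$. There is $X$ in the domain of attraction of $Z$ such that $H(T_n|\,Z)$ is finite for all $n$ but does not tend to zero. If $\kappa>\kappa_\lambda$, one can arrange in addition that $b_n=n^{1/\lambda}$, that $f_n\to\omega$ in $L^1$ and in every $H^k$, and that \eqref{growth} holds for large $n$.
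\end{thm}

\begin{proof}
For $0<\phi<\pi/4$ let $\theta_\phi=(-\sin2\phi,\cos2\phi)$. Split $Z=Z'+Z''$ by restricting $\sigma$ to the angles above and below $2\phi$, respectively. Estimate \eqref{tail} applies to $Z'$ and $\theta_\phi$. The exponent of $Z''$ is $O(\exp(-(2\phi)^{-\kappa}))$ on bounded sets. The truncation inequality for characteristic functions then gives $P(|Z''|>1)\le C\exp(-(2\phi)^{-\kappa})$. From \eqref{ball} we conclude that
\begin{equation}\label{flat}
V(x)\ge c\min\{\Phi(u),\phi^{-\kappa}\}\qquad\text{if }\theta_\phi\cdot x\le-u,\quad u\ge C .
\end{equation}

\emph{The case $\kappa>\kappa_\lambda$.} Here $\gamma>\lambda$, and we fix $\beta\in(\lambda,\gamma)$. By \eqref{gamma},
\begin{equation}\label{beta}
1-\beta/\kappa>\beta(1-1/\lambda)_+ .
\end{equation}
Put $R_j=2^j$, $\phi_j=R_j^{-\beta/\kappa}$ and $y_j=R_j(\cos\phi_j,\sin\phi_j)$. Then $R_j\phi_j\to\infty$. So for $j\ge j_0$, with $j_0\ge2$ large, the ball $B(y_j-x_*,2\rho)$ lies at angles between $\phi_j/2$ and $\pi/2$. By \eqref{onejump}, $V(y_j)\le CR_j^\beta$.

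Let $Y$ be independent of $Z$, with
\[
P(Y=y_j)=j^{-2}R_j^{-\beta},\qquad j\ge j_0,
\]
and $Y=0$ otherwise. Then $E|Y|^\beta<\infty$. Put $X=Z+Y-\bar y$, where $\bar y=EY$ if $\lambda\ge1$ and $\bar y=0$ if $\lambda<1$. With $b_n=n^{1/\lambda}$ and $a_n=m\log n$, the sum $T_n$ has the law of
\[
Z+n^{-1/\lambda}\sum_{i=1}^n(Y_i-\bar y).
\]
The last term tends to zero by the Marcinkiewicz--Zygmund law of large numbers. Hence $f_n\to\omega$ in $L^1$ and in every $H^k$.

By \eqref{subm} and the bound on $V(y_j)$, we have $EV(X)<\infty$. Also $H(X)\ge H(Z)$, so $H(X|\,Z)$ is finite. The data processing inequality gives $H(T_n|\,Z)\le nH(X|\,Z)$, which is the upper bound in \eqref{growth}.

For the lower bound, fix a large $K$ and choose $j$ with $n^K\le R_j<2n^K$. Let $F_i$ be the event that $Y_i=y_j$, that no other $Y_{i'}$ equals $y_j$, and that $|T_n-n^{-1/\lambda}Y_i|\le C_0$. The vector $T_n-n^{-1/\lambda}Y_i$ is independent of $Y_i$ and tight, and $nP(Y=y_j)\to0$. So for large $C_0$ and $n$, each of the disjoint events $F_1,\dots,F_n$ has probability at least $\frac12j^{-2}R_j^{-\beta}$. On $F_i$,
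\[
\theta_{\phi_j}\cdot T_n\le C_0-cn^{-1/\lambda}R_j^{1-\beta/\kappa}.
\]
If $K$ is large enough, \eqref{flat} and \eqref{beta} give $V(T_n)\ge cR_j^\beta$ on $F_i$. Thus $EV(T_n)\ge cn/j^2\ge cn/\log^2n$. Since $H(T_n)\to H(Z)$ by Lemma \ref{abs}, this proves \eqref{growth}.

\emph{The case $\kappa=\kappa_\lambda$.} Let $e_1=(1,0)$. Apply \eqref{flat} with $\phi=t^{\lambda-2}$ if $\lambda>1$, and with $\phi=Ct^{-1}\log t$ if $\lambda\le1$. For $z$ in a bounded set and $t$ large, we get
\[
V(z+te_1)\ge ct^\lambda/\log t .
\]
Let $|Y|$ have density proportional to $r^{-1-\lambda}(\log r)^{-2}$ for $r\ge e^e$. Given $|Y|=r$, let the direction of $Y$ be $e_1$ with probability $\e(r)=(\log\log r)^{-1/2}$, and let it have law proportional to $\sigma$ otherwise. Put $X=Y+U$, where $U$ is independent and uniform on a closed ball in the open quadrant.

The vector $X$ is regularly varying with limit measure proportional to $\nu$. So it lies in the domain of attraction of $Z$, with $n$ of order $b_n^\lambda\log^2b_n$. Each $T_n$ has finite entropy and a finite moment of order $\lambda=\gamma$, and it takes values in $z_n+\Gamma$ for some $z_n\in\Omega$. By Lemma \ref{upper}, $H(T_n|\,Z)<\infty$. However, for $p=1$ and every large $R$,
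\[
\Lambda_n(R)\ge c\,\e(b_n^2)\int_R^{b_n}\frac{dt}{t\log t}\longrightarrow\infty .
\]
By Theorem \ref{main}, $H(T_n|\,Z)$ does not tend to zero.
\end{proof}

\section{Convergence in relative Fisher information}\label{s-fish}

If a density $f$ vanishes almost everywhere outside $\Omega$ and $u=\sqrt{f/\omega}$ belongs to $H^1_{\rm loc}(\Omega)$, its relative Fisher information is
\[
I(f|\,\omega)=4\int_\Omega|\nabla u|^2\,\omega\,dx=\int_\Omega\big|2\nabla\sqrt f+\sqrt f\,\nabla V\big|^2dx .
\]
Otherwise it is infinite. For extremal laws $\nabla V$ is unbounded, so the two terms in the last integral could cancel. The next lemma, of Hardy type, shows that each of them is square integrable.

\begin{lem}\label{hardy}
Let $\sigma$ be thick. If $I(f|\,\omega)<\infty$ and $\int|x|^{\lambda/2}f\,dx<\infty$, then $\int V^{2/\lambda}f\,dx<\infty$ and $I(f)<\infty$.
\end{lem}

\begin{proof}
For large $k$ put $E_k=\{k\le V<2k,\ |x|\le k^{4/\lambda^2}\}$. Let $l$ be a positive integer and $r=l^{-1/\lambda}$. By \eqref{hr}, $h_r=l^{1-1/\lambda}h_1-m\log l$. Apply Lemma \ref{sum} to $l-1$ copies of $h_1$ and to the point $h_1+l^{1/\lambda}y$. Together with Lemma \ref{upper}, this gives
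\[
V(h_r+y)\le C_1l+C_\gamma(1+l^{1/\lambda}|y|)^\gamma,\qquad y\in\Gamma,
\]
for every $\gamma>0$. Take $l=\lfloor k/(2C_1)\rfloor$ and $\gamma$ small. Then $r$ is of order $k^{-1/\lambda}$, and $E_k$ does not meet $h_r+\Gamma$ for large $k$.

Tile $\R^d$ by cubes of side $Lr$, where $L\ge2$ will be chosen later. The constants $C,c$ below do not depend on $L$, but $k$ is assumed large in terms of $L$. Let the cube $Q$ contain a point $x\in E_k$, and let $3Q$ and $5Q$ be its concentric dilates. By Theorem \ref{grad}, on $5Q$ we have $k/2\le V<4k$ and $|\nabla V|\le C/r$. Choose $\theta\in\Theta$ with $\theta\cdot(x-h_r)<0$. By \eqref{hr} and \eqref{theta}, $\theta\cdot(h_{2r}-h_r)\ge cr^{1-\lambda}$. Since $Lr=o(r^{1-\lambda})$,
\begin{equation}\label{gap}
\theta\cdot(h_{2r}-z)\ge cr^{1-\lambda},\qquad z\in3Q .
\end{equation}

For $F\in C_c^\infty(\R^d)$ we have the Stein identity for infinitely divisible laws (cf.\ \cite{AH})
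\[
E\big[(h_{2r}-Z^{2r})F(Z)\big]=\int_{|y|\le2r}y\,E\big[F(Z)-F(Z+y)\big]\,\nu(dy).
\]
Indeed, for $F(z)=e^{i\xi\cdot z}$ it follows by differentiating the characteristic function of $Z^{2r}$, and Fourier inversion gives the general case.

Take $F=v^2$, with $v$ supported in $3Q$, and multiply by $\theta$. Since $\theta\cdot Z^{2r}\le\theta\cdot Z$, inequality \eqref{gap} bounds the left-hand side from below. On the right-hand side we use that $\omega(z-y)\le C\omega(z)$ for $z\in3Q$ and $|y|\le2r$. The result is
\[
cr^{1-\lambda}\int v^2\omega\,dx\le Cr^{2-\lambda}\int|v|\,|\nabla v|\,\omega\,dx .
\]
Hence $\int v^2\omega\le Cr^2\int|\nabla v|^2\omega$. By density this applies to $v=\zeta u$, where $\zeta$ is a cutoff supported inside $3Q$, equal to one on $Q$, with $|\nabla\zeta|\le C/(Lr)$. Thus
\[
\int_Qf\,dx\le Ck^{-2/\lambda}\int_{3Q}|\nabla u|^2\omega\,dx+CL^{-2}\int_{3Q}f\,dx .
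\]

Take $k=2^j$ and sum over the cubes which meet $E_k$. On the rest of $\{k\le V<2k\}$ we have $|x|^{\lambda/2}\ge k^{2/\lambda}$. Let $P_j$ be the mass of $f$ on $\{2^j\le V<2^{j+1}\}$. For $j\ge j(L)$ we get
\[
P_j\le2^{-2j/\lambda}\e_j+CL^{-2}(P_{j-1}+P_j+P_{j+1}),
\]
where
\[
\e_j=C\int_{\{2^{j-1}\le V<2^{j+2}\}}\big(|\nabla u|^2\omega+|x|^{\lambda/2}f\big)\,dx
\]
is a summable sequence. Multiply by $w_j=\min\{2^{2j/\lambda},N\}$ and sum over $j$. The sum $\sum_jw_jP_j$ is finite, and consecutive weights have ratio at most $2^{2/\lambda}$. So for a fixed large $L$ the last term can be absorbed, and $\sum_jw_jP_j$ is bounded independently of $N$. Letting $N\to\infty$ gives $\int V^{2/\lambda}f<\infty$.

By Theorem \ref{grad}, $\sqrt f\,\nabla V$ now belongs to $L^2(\Omega)$, and hence so does $\nabla\sqrt f$. The functions $(1-V/N)_+\sqrt f$ have compact support in $\Omega$, are bounded in $H^1(\R^d)$, and tend to $\sqrt f$ in $L^2$. Therefore $I(f)<\infty$.
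\end{proof}

\begin{thm}\label{fisher}
In the setting of Theorem \ref{main}, let $\sigma$ be thick. Then $I(T_n|\,Z)\to0$ if and only if $I(T_n|\,Z)<\infty$ for some $n$.
\end{thm}

\begin{proof}
Suppose $I(T_{n_0}|\,Z)<\infty$, and take $p=2/\lambda$. By Lemma \ref{hardy}, both $EW(T_{n_0})$ and $I(T_{n_0})$ are finite. Lemma \ref{abs} gives $\sqrt{f_n}\to\sqrt\omega$ in $H^1$. Lemma \ref{auto} and Theorem \ref{moments} give \eqref{UI}; in particular, $f_n$ vanishes outside $\Omega$ for large $n$. As $|\nabla V|^2\le CW$, it follows that $\sqrt{f_n}\,\nabla V\to\sqrt\omega\,\nabla V$ in $L^2(\Omega)$. Since $2\nabla\sqrt\omega+\sqrt\omega\,\nabla V=0$, we obtain $I(T_n|\,Z)\to0$. The converse is trivial.
\end{proof}

\section{Conclusions}

Convergence in relative entropy to a stable law can fail for exactly two reasons. Either the relative entropy is never finite, or a single large summand contributes too much to it, in the sense that \eqref{Lind} fails. The second obstruction is absent on the line. It appears in the plane when the spectral measure is flat enough at the edge of its cone, and the critical exponent is \eqref{kl}. In view of \eqref{growth}, the relative entropy does not in general decrease along the sums, even in the domain of normal attraction.

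We have not treated rates of convergence or normalization by matrices. For the relative Fisher information, the case of spectral measures which are not thick remains open.

\section{Appendix}

\subsection{\it Domains of attraction}

We use the following classical facts; see \cite{MS}, and \cite{BGT} for regular variation. A vector $X$ lies in the domain of attraction of $Z$ if and only if, for some $b_n$, the measures $nP(X/b_n\in\cdot)$ converge weakly to $\nu$ outside every ball around the origin. If $\lambda<1$, one can then take $a_n=0$.

Suppose that the sums \eqref{Tn} converge weakly to $Z$. The sequence $b_n$ is regularly varying of index $1/\lambda$, and Potter's bounds give
\begin{equation}\label{potter}
c\le b_n/b_l\le C(n/l)^{2/\lambda},\qquad1\le l\le n .
\end{equation}
By Karamata's theorem, for $R>0$ and $0\le q<\lambda$,
\begin{equation}\label{kar}
nE\big[|X/b_n|^q;\,|X|>Rb_n\big]\to\int_{|y|>R}|y|^q\,\nu(dy)=C_qR^{q-\lambda}.
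\end{equation}
Let $T_n^R=b_n^{-1}\sum_{i\le n}X_i\one_{\{|X_i|\le Rb_n\}}-a_n$. The convergence criterion for triangular arrays gives
\begin{equation}\label{trunc}
ET_n^R\to h_R,\qquad nE\big[|X/b_n|^2;\,|X|\le Rb_n\big]\to\int_{|y|\le R}|y|^2\,\nu(dy).
\end{equation}
Consequently, for all $t,R>0$,
\begin{equation}\label{mom}
\sup_nEe^{t|T_n^R|}<\infty,\qquad\sup_nE|T_n|^{\lambda/2}<\infty .
\end{equation}
The first bound follows from \eqref{trunc} and Bennett's inequality. The second follows from the first, from \eqref{kar}, and from the subadditivity of $|x|^{\lambda/2}$.

\subsection{\it A local limit theorem}

The next lemma is a form of the classical local limit theorem. The proof follows the one-dimensional argument in \cite{BCG1}.

\begin{lem}\label{llt}
If some $S_{n_0}$ has a density, then $\|(\omega-f_n)_+\|_\infty\to0$. In particular, $f_n\to\omega$ in $L^1$.
\end{lem}

\begin{proof}
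Let $\mu$ be the law of $X$. By weak convergence, $|\widehat\mu(\zeta/b_l)|^l\le e^{-c}$ for $1\le|\zeta|\le2$ and large $l$. Let $\e$ be small and $1\le|\xi|\le\e b_n$. The least $l$ with $b_l|\xi|\ge b_n$ is large, is at most $n$, and satisfies $b_l|\xi|\le2b_n$. By \eqref{potter},
\begin{equation}\label{cf}
|\widehat\mu(\xi/b_n)|^n\le e^{-cn/l}\le\exp(-c|\xi|^{\lambda/2}).
\end{equation}

Write the density of $S_{n_0}$ as $g_1+g_2$, with $g_1,g_2\ge0$ and $g_1$ bounded and of mass at least $1/2$. With $N=\lfloor n/n_0\rfloor$, expand
\[
\mu^{*n}=\mu^{*(n-Nn_0)}*(g_1+g_2)^{*N},
\]
and discard the terms with fewer than two factors $g_1$. Their mass is $O(e^{-cn})$. The Fourier transform of what remains is bounded by $N^2|\widehat g_1|^2(|\widehat g_1|+|\widehat g_2|)^{N-2}$. By the Riemann--Lebesgue lemma and Plancherel's identity, its integral over $|\xi|\ge\e$ is $O(e^{-cn})$.

Since $b_n$ grows polynomially, \eqref{cf} and dominated convergence show that this transform, after the normalization \eqref{Tn}, tends to $e^\eta$ in $L^1$. So a minorant of $f_n$ converges uniformly to $\omega$. Finally, $\|f_n-\omega\|_{L^1}=2\int(\omega-f_n)_+\to0$.
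\end{proof}

\subsection{\it Examples of thick spectral measures}

Call a unit vector $s$ regular if $\sigma(B(s,\e))\ge c(s)\e^d$ for $\e\le1$. By the differentiation theorem for measures, $\sigma$-almost every point is regular. If $\Gamma$ is generated by finitely many regular points, then $\sigma$ is thick. Indeed, by Carath\'eodory's theorem each $x\in\Gamma$ is a nonnegative combination of a linearly independent subset of them, and there are finitely many such subsets.

This covers all finitely supported $\sigma$, hence all stable laws on the line. It also covers the case $\Gamma=\R^d$, and so all symmetric laws. In that case the regular points generate a dense convex cone, which must be $\R^d$, and finitely many of them generate the coordinate vectors and their opposites.

If $\Gamma$ contains no line, some linear functional is at least one on $\operatorname{supp}\sigma$. Then each $x\in\Gamma$ is a combination of $d$ points of the support with coefficients in $[0,C|x|]$. So $\sigma$ is $\kappa$-thick as soon as \eqref{thick} holds uniformly on its support. This applies to \eqref{sk}, for which $\sigma(B(s,\e))\ge(\e/4)\exp(-(\e/4)^{-\kappa})$ on the support.

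\begin{thebibliography}{99}

\bibitem{AH} B. Arras and C. Houdr\'e, \emph{On Stein's Method for Infinitely Divisible Laws with Finite First Moment}, Springer, 2019.

\bibitem{ARRS} M. S. Ashbaugh, B. S. Rajput, K. Rama-Murthy and C. Sundberg, Remarks on the positivity of densities of stable laws, \emph{Probab. Math. Statist.} 13 (1992), 77--86.

\bibitem{Bar} A. R. Barron, Entropy and the central limit theorem, \emph{Ann. Probab.} 14 (1986), 336--342.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BCG1} S. G. Bobkov, G. P. Chistyakov and F. G\"otze, Convergence to stable laws in relative entropy, \emph{J. Theoret. Probab.} 26 (2013), 803--818.

\bibitem{BCG2} S. G. Bobkov, G. P. Chistyakov and F. G\"otze, Fisher information and convergence to stable laws, \emph{Bernoulli} 20 (2014), 1620--1646.

\bibitem{Ham} R. S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993), 113--126.

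\bibitem{Joh} O. Johnson, \emph{Information Theory and the Central Limit Theorem}, Imperial College Press, 2004.

\bibitem{JB} O. Johnson and A. R. Barron, Fisher information inequalities and the central limit theorem, \emph{Probab. Theory Related Fields} 129 (2004), 391--409.

\bibitem{Kru} V. M. Kruglov, Convergence of numerical characteristics of sums of independent random variables with values in a Hilbert space, \emph{Teor. Veroyatnost. i Primenen.} 18 (1973), 734--752.

\bibitem{Lin} Yu. V. Linnik, An information-theoretic proof of the central limit theorem with the Lindeberg condition, \emph{Theory Probab. Appl.} 4 (1959), 288--299.

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, \emph{Limit Distributions for Sums of Independent Random Vectors}, Wiley, 2001.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

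\bibitem{To1} G. Toscani, The fractional Fisher information and the central limit theorem for stable laws, arXiv:1504.07057.

\bibitem{To2} G. Toscani, Entropy inequalities for stable densities and strengthened central limit theorems, arXiv:1512.05874.

\bibitem{Wat} T. Watanabe, Asymptotic estimates of multi-dimensional stable densities and their applications, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2851--2879.

\bibitem{Zol} V. M. Zolotarev, \emph{One-dimensional Stable Distributions}, American Mathematical Society, 1986.

\end{thebibliography}

\end{document}
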